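\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}

\begin{document}

\title{Schubert calculus and the cohomology of Lie groups with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a compact connected Lie group or a Kac--Moody group, with maximal torus $T$. From a presentation of $H^*(G/T;\Z)$ we write down a differential graded Clifford algebra that computes the product and the coproduct of $H^*(G;R)$ for every commutative ring $R$. For $R=\F_p$ we express the whole Hopf algebra structure over the Steenrod algebra by divided differences. The classification of Lie groups is not used.

As consequences, the integral spectral sequence of $G\to G/T$ degenerates at $E_3$ for all Kac--Moody groups, and the ring $H^*(G/L;\Z)$ is determined whenever $H^*(BL;\Z)$ is polynomial, whatever the torsion of $G$.

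\begin{description}
\item \textsl{Mathematics Subject Classification:} 14M15; 57T10; 57T15
\item \textsl{Key words and phrases:} Lie groups; Kac--Moody groups; Schubert classes; Hopf algebra; Steenrod algebra; Clifford algebra
\end{description}
\end{abstract}

\section{Introduction}

Let $G$ be a compact connected Lie group, or the unitary form of a Kac--Moody group. Fix a maximal torus $T$, with Weyl group $W$, and a basis $\omega_1,\dots,\omega_n$ of $H^2(BT;\Z)$. Duan and Zhao \cite{DZ1} used Schubert calculus on $G/T$ to compute $H^*(G;\F_p)$ as a Hopf algebra over the Steenrod algebra, for the ten pairs $(G,p)$ in which $G$ is a $1$--connected exceptional group with $p$--torsion. We obtain the product and the coproduct for every $G$ and every coefficient ring, and the Steenrod operations for every $G$ and every $p$. The formulae are the same for all groups.

Choose classes $y_1,y_2,\dots$ of positive degree, finitely many in each degree, which together with the $\omega_i$ generate the ring $H^*(G/T;\Z)$. One may take Schubert classes. Then
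\[
H^*(G/T;\Z)=P/I,\qquad P=\Z[\omega,y],\qquad I=\langle r_1,r_2,\dots\rangle, \tag{1.1}
\]
where we take homogeneous $r_j$ that give a basis of $I/P^+I$. This group is free by Lemma 2.3. For each variable $z$ of $P$ choose $\lambda_z\in P$, of degree $2\deg z-2$, that represents $Sq^{\deg z-2}z$ modulo $2$. We always take $\lambda_{\omega_i}=\omega_i$. Put
\[
(f\mid g)=\sum_z\lambda_z\,\frac{\partial f}{\partial z}\,\frac{\partial g}{\partial z},\qquad f,g\in P. \tag{1.2}
\]
The class of $(r_j\mid r_j)$ in $P/I$ is divisible by $2$ (see \S3.1). Choose any homogeneous $q_j,b_{jk}\in P$ with $2q_j\equiv(r_j\mid r_j)$ and $b_{jk}\equiv(r_j\mid r_k)$ modulo $I$, and let a bar denote the substitution $\omega=0$. Let $\CC$ be the differential graded algebra generated by central cocycles $y_i$ and by elements $\rho_j$ of degree $\deg r_j-1$, subject to
\[
d\rho_j=\bar r_j,\qquad \rho_j^2=\bar q_j,\qquad \rho_j\rho_k+\rho_k\rho_j=\bar b_{jk}\quad(j<k). \tag{1.3}
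\]
Write $\mu:G\times G\to G$ for the multiplication. Our main result is the following.

\head{Theorem 1.} \textsl{There is a quasi--isomorphism of complexes $\Phi:\CC\to C^*(G;\Z)$ such that, for every commutative ring $R$,}
\begin{enumerate}
\item[(1.4)] \textsl{$\Phi$ induces an isomorphism of $R$--algebras $H^*(\CC\otimes R)\cong H^*(G;R)$;}
\item[(1.5)] \textsl{the coproduct $\mu^*:H^*(G;R)\to H^*(G\times G;R)=H^*(\CC\otimes\CC\otimes R)$ is induced by the chain map $\Delta:\CC\to\CC\otimes\CC$ given by formula (4.3).}
\end{enumerate}

Since one chain map serves for all $R$, the Bockstein operators of all orders are also those of $\CC$. Let $E_r(G;R)$ be the Leray--Serre spectral sequence of the projection $\chi:G\to G/T$.

\head{Corollary 1.1.} \textsl{One has $E_3(G;\Z)=E_\infty(G;\Z)$. For every $R$ there is an isomorphism $H^*(G;R)\cong E_3(G;R)$ of graded $R$--modules. If $2$ is invertible in $R$, there is such an isomorphism of $R$--algebras.}

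\bigskip

The hypothesis on $2$ cannot be dropped, and the last isomorphism does not in general come from an equivalence of differential graded algebras; see Remark 4.3.

For $w\in W$ let $\sigma_w\in H^{2l(w)}(G/T)$ be the Schubert class, let $\partial_w$ be the divided difference operator, and put $x_w=\chi^*\sigma_w$. We write $w=u\cdot v$ if $w=uv$ and $l(w)=l(u)+l(v)$. The simple roots are denoted by $\gamma_i$. Let $J\subset\F_p[\omega]$ be the kernel of the characteristic map to $H^*(G/T;\F_p)$, that is, the ideal of generalized Weyl invariants. It has a minimal set of $n$ generators $\theta_1,\dots,\theta_n$. Inverse transgression (\S2) gives a linear map $\alpha:J\to H^{odd}(G;\F_p)$ of degree $-1$ that vanishes on $\langle\omega\rangle J$. Let $\delta_p$ be the Bockstein and $\PP^k$ the reduced power, with $\PP^k=Sq^{2k}$ for $p=2$.

\head{Theorem 2.} \textsl{Let $p$ be any prime, let $\theta\in J$ have degree $2s$, and let $\tilde\theta\in\Z[\omega]$ be a lift of $\theta$.}
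\begin{enumerate}
\item[(1.6)] \textsl{The $x_w$ span a subalgebra isomorphic to $H^*(G/T;\F_p)/\langle\omega\rangle$. Over it $H^*(G;\F_p)$ is free on the square--free monomials in $\alpha(\theta_1),\dots,\alpha(\theta_n)$.}
\item[(1.7)] \textsl{The Steenrod algebra acts by $\delta_px_w=0$, $\PP^kx_w=\chi^*\PP^k\sigma_w$ and}
\[
\delta_p\alpha(\theta)=\sum_{l(w)=s}\frac{\partial_w\tilde\theta}{p}\,x_w,\qquad \PP^k\alpha(\theta)=\alpha(\PP^k\theta).
\]
\textsl{Here $\PP^k\sigma_w$ is determined recursively by $\partial_i\PP^k=(\PP^k+\gamma_i^{p-1}\PP^{k-1})\partial_i$.}
\item[(1.8)] \textsl{$\alpha(\theta)^2=0$ if $p$ is odd, and $\alpha(\theta)^2=\delta_2\alpha(\PP^{s-1}\theta)$ if $p=2$.}
\item[(1.9)] \textsl{The coproduct is}
\[
\mu^*x_w=\sum_{w=u\cdot v}x_u\otimes x_v,\qquad
\mu^*\alpha(\theta)=1\otimes\alpha(\theta)+\sum_{w\in W}\alpha(\partial_w\theta)\otimes x_w .
\]
\item[(1.10)] \textsl{Under $\Phi$ the class $\chi^*y_i$ corresponds to $y_i$. If $\theta=\sum c_jr_j$ in $P\otimes\F_p$, then $\alpha(\theta)$ corresponds to $-\sum\bar c_j\rho_j$.}
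\end{enumerate}

\noindent\textbf{Remark 1.2.} Several parts of Theorem 2 are known, and are included to make the description complete. Statement (1.6) is due to Kac \cite{K1,K2}, and the formula for $\mu^*x_w$ to Peterson; see \cite{Ki} for both. For compact groups, the reduction of the Steenrod operations to polynomials is in \cite{DZ1} and \cite[\S3.4]{Du1}, and a formula for $\PP^k\sigma_w$ is in \cite{DZ3}. The new points are (1.10) and the formula for $\mu^*\alpha(\theta)$. Ishitoya, Kono and Toda \cite{IKT} found the general shape of this coproduct, and in \cite{DZ1} its coefficients are determined group by group from the Steenrod action. In \cite{DZ1} the tensor factors appear in the opposite order, which is what one gets from the cosets $Tg$ in place of $gT$. $\square$

\bigskip

The same construction applies to homogeneous spaces.

\head{Theorem 3.} \textsl{Let $\kk$ be a subring of $\Q$, and let $L\subset G$ be a compact Lie subgroup such that $H^*(BL;\kk)=\kk[u_1,\dots,u_m]$ with all $\deg u_i$ even. The equivariant cohomology of $G/T$ has a presentation
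\[
H_L^*(G/T;\kk)=\kk[\omega,y,u]/\langle\hat r_1,\hat r_2,\dots\rangle,\qquad \hat r_j|_{u=0}=r_j .
\]
Form $\CC_L$ from it by (1.2) and (1.3), counting the $u_i$ among the $y$'s. Then $H^*(G/L;R)\cong H^*(\CC_L\otimes R)$ as algebras, for every commutative $\kk$--algebra $R$.}

\bigskip

With $\kk=\Z$ this covers, in any $G$, all subtori and all subgroups isomorphic to a product of groups $U(k)$, $SU(k)$ and $Sp(k)$.

The earlier results known to us are as follows. Over $\F_p$ the simple compact groups were treated one at a time; see \cite{BB,IKT} and the references in \cite{DZ1}. Degeneration over a field, for Kac--Moody groups also, is in \cite{K1,K2,Ki,NS}. Over $\Z$ the cohomology rings were computed by

\qquad Borel \cite{B} for $SU(n)$ and $Sp(n)$;

\qquad Pittie \cite{P} for $SO(n)$ and $Spin(n)$;

\qquad Duan and Zhao \cite{DZ2,Du3} for all the $1$--connected exceptional groups;

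\qquad Duan \cite{Du1,Du2} for $PU(n)$, $PSp(n)$, $PE_6$ and $PE_7$.

\noindent For Lie groups and $R=\Z$, the first two assertions of Corollary 1.1 were conjectured by Kac and by Marlin. They were confirmed in \cite{DZ2} for $1$--connected groups, and \cite{Du1,Du2} extend this to compact groups. These works rest on presentations of $H^*(G/T;\Z)$ found type by type. We know of no earlier formula for the integral product or coproduct that is valid for all compact groups, and of no earlier proof of Corollary 1.1 for Kac--Moody groups.

For homogeneous spaces, the general theorems assume that $H^*(BG;\kk)$ is polynomial as well as $H^*(BL;\kk)$. Under this assumption Gugenheim and May \cite{GM} and Munkholm \cite{Mu} found the additive structure. The multiplicative extension problem raised in \cite{GM} was solved by Franz \cite{F1} when $2$ is invertible. Theorem 3 needs neither the assumption on $G$ nor the one on $2$.

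We borrow three ideas. The weak maps of \S3.2 are a form of the strongly homotopy commutative maps of \cite{Mu}. The link between products on regular quotients, quadratic forms and Clifford algebras comes from Strickland \cite{St} and Jeanneret and W\"uthrich \cite{JW}. A twisted product on a Koszul complex was used by Franz \cite{F2} for toric varieties; his twisting terms are analogous to (1.3) with linear $r_j$.

In \S2 we show that $H^*(G/T;\Z)$ is a complete intersection. In \S3 we compute the cohomology ring of any torus bundle whose base has this property. Theorems 1--3 are deduced in \S4, which ends with examples. The proof of one lemma from \S3 is postponed to \S5.

\section{Schubert presentation of $H^*(G/T)$}

We use the following standard facts; see \cite[\S\S3--5]{Ki} and \cite{Ku}. The space $G/T$ is a CW complex with one cell of dimension $2l(w)$ for each $w\in W$. Let $s_i$ be the reflection, and $G_i\supset T$ the subgroup, belonging to $\gamma_i$.

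\begin{enumerate}
\item[(2.1)] For a principal $G$--bundle $Q$, integration over the fibres of the $S^2$--bundle $Q/T\to Q/G_i$, followed by pull back, defines an operator $\partial_i$ on $H^*(Q/T)$. It is natural for bundles and for pairs of bundles. On $BT$ and on $G/T$ one has $\gamma_i\partial_if=f-s_if$ and $\partial_i(fg)=\partial_i(f)g+s_i(f)\partial_ig$.
\item[(2.2)] Let $\partial_v$ be the composite of the $\partial_i$ along a reduced word for $v$. Then $\partial_v\sigma_w=\sigma_u$ if $w=u\cdot v$, and $\partial_v\sigma_w=0$ if there is no such $u$. So the coefficient of $\sigma_v$ in a class $z$ is the restriction of $\partial_vz$ to the base point.
\end{enumerate}

Let $\F$ be $\Q$ or $\F_p$. Put $S=\F[\omega]$ and $A=H^*(G/T;\F)$, and let $J$ be the kernel of $S\to A$. Lemmas 2.1 and 2.2 are due to Kac and Peterson. We give proofs, the first following \cite[\S6]{Ki}, to make clear that $G$ need not be $1$--connected.

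\head{Lemma 2.1.} \textsl{The algebra $A$ is free over $S/J$. The ideal $J$ is generated by a regular sequence $\theta_1,\dots,\theta_m$, and $m=n$ if $\F=\F_p$.}

\head{Proof.} Let $M$ be $A$ or $J$, with minimal homogeneous generators $e_1,e_2,\dots$ over $S$, ordered by degree. The submodule $M_k=JM+Se_1+\dots+Se_{k-1}$ contains all elements of degree less than $\deg e_k$. As $J$ is stable under $W$ and the $\partial_i$, the Leibniz rule shows that $M_k$ is stable under the $\partial_i$, and that $\partial_w(fe_k)\equiv\partial_w(f)e_k$ modulo $M_k$.

Suppose that $fe_k\in M_k$ for a homogeneous $f\notin J$. By (2.2) some $\partial_wf$ is a non--zero constant. Then $e_k\in M_k$, against minimality. Hence $M/JM$ is free over $S/J$. For $M=A$ this is the first assertion. For $M=J$ we apply the theorem of Vasconcelos \cite{V}: a homogeneous ideal $J$ of a polynomial ring $S$ with $J/J^2$ free over $S/J$ is generated by a regular sequence. Over $\F_p$ the $p$th powers of the Dickson invariants are killed by all $\partial_i$. They therefore lie in $J$, and $m=n$. $\square$

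\bigskip

Regard $G$ as a fibre of $EG\to BG$, and take $BT=EG/T$. Since $BT$ and $G/T$ have no odd cohomology, $J=H^{even}(BT,G/T;\F)$. We define $\alpha$ as the composite $J\to H^{even}(EG,G;\F)\cong H^{odd}(G;\F)$. It kills $\langle\omega\rangle J$ because $EG$ is contractible. On cochains,
\[
\alpha(\theta)=[v-u],\qquad\text{where } dv=\theta\text{ on }EG\text{ and } du=\theta\text{ on }G/T, \tag{2.3}
\]
and both cochains are pulled back to $G$.

\head{Lemma 2.2.} \textsl{The map $\chi^*$ embeds $B=A/\langle\omega\rangle$ in $H^*(G;\F)$, which is free over $B$ on the square--free monomials in the $\alpha(\theta_j)$. Moreover $\mu^*x_w=\sum_{w=u\cdot v}x_u\otimes x_v$, so that $B$ is a Hopf subalgebra.}

\head{Proof.} We have $E_2(G;\F)=A\otimes\Lambda(t_1,\dots,t_n)$ with $d_2t_i=\omega_i$. Write $\theta_j=\sum g_{ij}\omega_i$ and put $\xi_j=\sum g_{ij}t_i$. By Lemma 2.1,
\[
E_3=A\otimes_{S/J}\operatorname{Tor}^S(S/J,\F)=B\otimes\Lambda(\xi_1,\dots,\xi_m).
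\]
This algebra is generated in fibre degrees $0$ and $1$, so $E_3=E_\infty$. Represent $t_i$ by a cochain on $EG$ with coboundary $\omega_i$. Then (2.3), with $v=\sum g_{ij}t_i$, shows that $\alpha(\theta_j)$ is detected by $\xi_j$.

The action $G\times G/T\to G/T$ commutes with the $\partial_i$ by (2.1). By (2.2) it pulls $\sigma_w$ back to $\sum_v\chi^*(\partial_v\sigma_w)\otimes\sigma_v$. This gives the last assertion. $\square$

\bigskip

Call a presentation $P/\langle r_j\rangle$ of a graded ring \textsl{regular} if the Koszul complex of the $r_j$ over $P$ is a resolution of that ring. Variables and relations will always have positive even degrees, with finitely many in each degree.

\head{Lemma 2.3.} \textsl{In (1.1) the group $I/P^+I$ is free, and the presentation is regular.}

\head{Proof.} By Borel's structure theorem \cite[7.11]{MM}, the Hopf algebra $B$ is isomorphic as an algebra to $\F[v_1,v_2,\dots]/\langle v_i^{n_i}\rangle$, where the relation is omitted if $n_i=\infty$. Lift the $v_i$ to $A$. By Lemma 2.1 their monomials with exponents less than $n_i$ are a basis of $A$ over $S/J$. Hence
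\[
A=S[v]/\langle\theta_j,\ v_i^{n_i}-\beta_i\rangle\qquad\text{for some }\beta_i\in\langle\omega\rangle.
\]
The Poincar\'e series of $A$ is that of $S[v]$ times one factor $1-t^{e}$ for each relation of degree $e$. So these relations form a regular sequence, and $A$ is a complete intersection.

This property does not depend on the presentation, since any presentation arises from a minimal one by adjoining variables, killing them, and changing coordinates. Now $P/I$ is torsion free, so $I\otimes\F$ is the kernel of $P\otimes\F\to A$. Its minimal generators thus form a regular sequence. Their number in degree $e$ is $\dim(I/P^+I)^e\otimes\F$, and this number is determined by the Poincar\'e series of $P$ and $P/I$. It is therefore the same for all $\F$, and $I/P^+I$ is free. Finally, the augmented Koszul complex of the $r_j$ is free of finite rank in each degree and is exact modulo every prime. So it is exact. $\square$

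\head{Lemma 2.4.} \textsl{Let $Q\to Y_0$ be a principal $G$--bundle, and suppose that $H^*(Y_0;\kk)$ is torsion free with a regular presentation $\kk[u]/\langle r^0_k\rangle$. Then $H^*(Q/T;\kk)$ is torsion free, the $y_i$ extend to $Q/T$, and relations $\hat r_j\in\kk[u,\omega,y]$ with $\hat r_j|_{u=0}=r_j$ hold there. For any such $\hat r_j$,
\[
H^*(Q/T;\kk)=\kk[u,\omega,y]/\langle r_k^0,\hat r_j\rangle
\]
is a regular presentation.}

\head{Proof.} The spectral sequence of $Q/T\to Y_0$ lies in even degrees. So $H^*(Q/T)$ is free over $H^*(Y_0)$, and its quotient by $\langle u\rangle$ is $H^*(G/T)$. This gives the extensions and the $\hat r_j$. The Koszul complex of the $\hat r_j$ over $H^*(Y_0)[\omega,y]$, augmented to $H^*(Q/T)$, consists of free $H^*(Y_0)$--modules. It is exact modulo $\langle u\rangle$ by Lemma 2.3, and hence exact. $\square$

\section{The cohomology ring of a torus bundle}

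\noindent\textbf{3.1. The Clifford algebra.} Let $\kk\subset\Q$ be a subring. In this section $T$ is any torus, and $E\to Y$ is a principal $T$--bundle over a connected space with the homotopy type of a CW complex of finite type. We assume that $A=H^*(Y;\kk)$ is torsion free and has a regular presentation
\[
A=P/I,\qquad P=\kk[\omega,y],\qquad I=\langle r_j\rangle,
\]
in which the $\omega_i$ map to the Chern classes of a basis of the characters of $T$. The relations are given some total order. Choose the $\lambda_z$ as in \S1. The condition on $\lambda_{y_i}$ is a congruence in $A/2A$, and is empty if $1/2\in\kk$.

The maps $f\mapsto(f\mid f)$ and $f\mapsto Sq^{\deg f-2}f$, from homogeneous elements of $P$ to $A/2A$, are both additive and both satisfy $D(fg)=D(f)g^2+f^2D(g)$. They agree on the variables, so they are equal. In particular $(r_j\mid r_j)\in2A$, and we can choose $q_j$ and $b_{jk}$ as in \S1. They are unique modulo $I$.

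Let $K$ be the differential graded $P$--algebra defined by (1.3) without the bars. Like any Clifford algebra, it is free over $P$ on the ordered square--free monomials in the $\rho_j$. In this basis its differential is the Koszul differential, so $K$ resolves $A$. Put $\bar P=\kk[y]$ and $\CC=K\otimes_P\bar P$.

Let $f:(E'\to Y')\to(E\to Y)$ be a map of two such bundles, equivariant along a homomorphism $T'\to T$. We call $f$ \textsl{adapted} if $f^*$ lifts to a ring map $F:P\to P'$ with these properties:

i) $F(\omega_i)$ is the pulled back character, and is either $0$ or one of the $\omega'_k$;

ii) $F(y_i)$ is one of the $y'_k$, and $f^*\lambda_{y_i}=\lambda_{F(y_i)}$ in $A'$;

iii) no variable of $P'$ is the image of two variables.

\noindent In this case write $F(r_j)=\sum_kc_{jk}r'_k$, put $\varrho_j=\sum_kc_{jk}\rho'_k$, and define
\[
F_\sharp(a\,\rho_{j_1}\cdots\rho_{j_l})=F(a)\,\varrho_{j_1}\cdots\varrho_{j_l},\qquad a\in P,\quad j_1<\dots<j_l. \tag{3.1}
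\]
Since $d\varrho_j=F(r_j)$, this is a chain map $K\to K'$. It induces $\bar F_\sharp:\CC\to\CC'$.

\head{Theorem 3.1.} \textsl{There is a quasi--isomorphism $\Phi:\CC\to C^*(E;\kk)$ that preserves products up to chain homotopy. So $H^*(E;R)\cong H^*(\CC\otimes R)$ as algebras, for every commutative $\kk$--algebra $R$. For an adapted map $f$ one has $f^*\Phi\simeq\Phi'\bar F_\sharp$.}

\bigskip

The cohomology of $E$ has torsion, so its product cannot be found rationally. The idea of the proof is to work on $Y$ and over $P$. There the product lies in a torsion--free group, and a rational computation is enough.

\head{3.2. Weak maps.} We work in the symmetric monoidal $\infty$--category of $E_1$--algebras over $\kk$, that is, of differential graded algebras up to quasi--isomorphism \cite{Lu}. Tensor products are derived. The cochains $C(Y)=C^*(Y;\kk)$ form an $E_\infty$--algebra, and so does a polynomial ring. The multiplication $\mu_C:C\otimes C\to C$ of an $E_\infty$--algebra is a map of $E_1$--algebras.

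A \textsl{weak map} $P\to C$ of $E_\infty$--algebras is an $E_1$--map $\phi$ together with a homotopy of $E_1$--maps
\[
h:\mu_C(\phi\otimes\phi)\simeq\phi\mu_P
\]
that is constant on $P\otimes1$ and on $1\otimes P$. In other words, it is a morphism of unital magmas in $E_1$--algebras. Every $E_\infty$--map is a weak map, and weak maps can be composed and tensored. We need the following formal consequences.

\begin{enumerate}
\item[a)] A family of weak maps $P_i\to C$ has a product $\bigotimes P_i\to C$. For a finite family, tensor the maps and multiply in $C$. For an infinite one, pass to the colimit.
\item[b)] A weak map from a polynomial ring $P$ makes $C$ a $P$--module with a unital $P$--linear product $m:C\otimes_PC\to C$ through which $\mu_C$ factors. Indeed, $h$ makes $\mu_C$ linear over $P\otimes P$, where $P\otimes P$ acts on the target through $\mu_P$, and $m$ is the adjoint map.
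\item[c)] Suppose that weak maps $P\to C$ and $P'\to C'$ form a commutative square with a ring map $P\to P'$ and an $E_\infty$--map $C\to C'$. Then $C\otimes_PP'\to C'$ preserves units and products.
\end{enumerate}

\noindent No associativity of $m$ is assumed. The next result is proved in \S5.

\head{Lemma 3.2.} \textsl{Let $Y$ be as in \S3.1.}

\textsl{i) Let $z$ have even degree $d>0$. Equivalence classes of weak maps $\kk[z]\to C(Y)$ correspond bijectively, and naturally in $Y$, to pairs $(a,\lambda)\in A^d\times A^{2d-2}$ with $\lambda\equiv Sq^{d-2}a$ modulo $2$. Here $a$ is the image of $z$.}

\textsl{ii) Let $P\to C(Y)$ be the product of the weak maps belonging to the pairs $(z,\lambda_z)$. Then $C(Y)\otimes\Q$ is equivalent, as a $P\otimes\Q$--module with unit and product, to the algebra $K^0$ defined like $K\otimes\Q$ but with $q_j=\frac12(r_j\mid r_j)$ and $b_{jk}=(r_j\mid r_k)$.}

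\head{3.3. Proof of Theorem 3.1.} Put $C=C(Y)$, and fix the weak map $P\to C$ of Lemma 3.2.

\medskip\noindent\textsl{Step 1. The module $C$.} The subcomplex $K_j=P\oplus P\rho_j$ of $K$ is the cone of multiplication by $r_j$. Since $r_j=0$ in $A$, the unit $P\to C$ extends to a $P$--linear map $K_j\to C$. Since $A^{odd}=0$, the extension is unique up to homotopy.

For a finite set $U$ of relations let $K_U=\bigotimes_{j\in U}K_j\subset K$. Multiplying the extensions in order by means of $m$ gives a map $K_U\to C$. These maps are compatible up to homotopy because $m$ is unital. So they extend to a $P$--linear map $\epsilon:K\to C$. It sends $1$ to $1$, and both sides have cohomology $P/I$. Hence $\epsilon$ is an equivalence, and $C\simeq A$ as a $P$--module.

The differential of $K$ vanishes modulo $I$. So for any graded $A$--module $M$ the homotopy classes of $P$--linear maps are
\[
[K,M]=\operatorname{Hom}_P^0(K,M),\qquad[K\otimes_PK,M]=\operatorname{Hom}_P^0(K\otimes_PK,M). \tag{3.2}
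\]
In particular such a class is determined by its restrictions to the subcomplexes $K_U$, or $K_U\otimes_PK_U$.

\medskip\noindent\textsl{Step 2. The product on $C$.} We claim that $m(\epsilon\otimes\epsilon)\simeq\epsilon\mu_K$. Since $A$ is torsion free, (3.2) shows that it suffices to prove this over $\Q$. By Lemma 3.2 we may then replace $C$ by $K^0$. The unital maps $K_j\to K^0$ are the inclusions, so $\epsilon$ becomes the identity on ordered monomials.

The structure constants of a Clifford algebra in this basis are universal polynomials in the $q_j$ and $b_{jk}$. Those of $K\otimes\Q$ and $K^0$ therefore agree modulo $I\otimes\Q$. So the two maps become equal after composition with the equivalence $K^0\to A\otimes\Q$. This proves the claim.

\medskip\noindent\textsl{Step 3. Passage to $E$.} Consider the weak map $\kk[\omega]\to C(BS^1)$ belonging to $(\omega,\omega)$, where $\omega$ is the universal Chern class. By Lemma 3.2, its composite with $C(BS^1)\to C(ES^1)\simeq\kk$ is equivalent to the augmentation. Fix such an equivalence once and for all. Pull it back along the classifying map of each $\omega_i$, and form the product with the weak maps of the $y_i$. We obtain a commutative square of weak maps
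\[
\begin{array}{ccc}
P&\longrightarrow&\bar P\\
\downarrow&&\downarrow\\
C(Y)&\longrightarrow&C(E).
\end{array}\tag{3.3}
\]
By c), the map $C(Y)\otimes_P\bar P\to C(E)$ preserves products. Since $\kk[\omega_1,\dots,\omega_n]\to C(BT)$ is an equivalence, this map is the Eilenberg--Moore equivalence $C(Y)\otimes_{C(BT)}\kk\to C(E)$. Let $\Phi$ be its composite with $\epsilon\otimes_P\bar P$. By Step 2 it preserves products. As $E$ has finite type, $C(E)\otimes R\simeq C^*(E;R)$, and the assertion on $R$ follows.

\medskip\noindent\textsl{Step 4. Naturality.} Let $f$ be adapted. The pull back of (3.3) to $(Y',E')$ is the composite of $F$ with the square (3.3) of $(Y',E')$. It suffices to check this one variable at a time. For $y_i$ it follows from i) of Lemma 3.2. For $\omega_i$ the pulled back classifying map is that of $F(\omega_i)$, or is constant if $F(\omega_i)=0$.

Thus $f^*:C(Y)\to C(Y')$ is $P$--linear and preserves units and products. So does $\epsilon'$, by Step 2. On each $K_U$, both $f^*\epsilon$ and $\epsilon'F_\sharp$ are therefore the ordered product of the unique unital maps $K_j\to C(Y')$. They are homotopic by (3.2) with $M=A'$. Base change gives $f^*\Phi\simeq\Phi'\bar F_\sharp$. $\square$

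\section{Proofs of Theorems 1, 2 and 3}

\noindent\textbf{4.1. The product.} By Lemma 2.3, Theorem 3.1 applies to $G\to G/T$ with $\kk=\Z$. This proves (1.4). By Lemma 2.4 with $Y_0=BL$, it also applies to the bundle $EL\times_LG\to EL\times_LG/T$. Its total space is homotopy equivalent to $L\backslash G\cong G/L$. This proves Theorem 3. $\square$

\head{Proof of Corollary 1.1.} The complex $K$ is a free resolution of $H^*(G/T;\Z)$ over $\Z[\omega]$. Hence
\[
H^*(\CC\otimes R)=\operatorname{Tor}^{R[\omega]}(H^*(G/T;R),R)=E_3(G;R)
\]
as modules. If $1/2\in R$, take $\kk=\Z[1/2]$ and $\lambda_{y_i}=0$. Then every $(r_j\mid r_k)$ lies in $\langle\omega\rangle$, so we may take $\bar q_j=\bar b_{jk}=0$. Now $\CC$ is the commutative Koszul algebra, and it computes Tor as an algebra.

Let $R=\Z$ and fix a total degree. The groups $E_3$ and $H^*(G)$ have the same rank, so the differentials $d_r$ with $r\ge3$ have finite images. A non--zero one would make the torsion subgroup of $E_\infty$ smaller than that of $E_3$ in the degree of its target. But the torsion subgroup of $H^*(G)\cong E_3$ has order at most that of $E_\infty$. So these differentials vanish. $\square$

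\head{4.2. The coproduct.} Take $ET=EG$, and let $X=ET\times_TG/T$. Denote by $\eta_i$ the classes $\omega_i$ of its base $BT$. By Lemma 2.4, $H^*(X;\Z)=\Z[\eta,\omega,y]/\langle\hat r_j\rangle$. The space $Y_2=G\times_TG/T$ is the pull back of $X$ to $G/T$, so it has the regular presentation
\[
H^*(Y_2;\Z)=\Z[\omega',y',\omega'',y'']/\langle r_j(\omega',y'),\ \hat r_j(\omega',\omega'',y'')\rangle. \tag{4.1}
\]
We place the first family of relations before the second. The equivariant Schubert classes $\hat\sigma_v$ form the $\Z[\eta]$--basis of $H^*(X)$ dual to the functionals $z\mapsto(\partial_vz)|_{BT}$. The map $\bar\mu:Y_2\to G/T$ induced by $\mu$ commutes with the $\partial_v$, and it is the identity on the section $G\times_TT/T$. Hence
\[
\bar\mu^*\sigma_w=\sum_{w=u\cdot v}\sigma_u\hat\sigma_v. \tag{4.2}
\]
This gives polynomials $g_i(\omega',y',\omega'',y'')$ that represent $\bar\mu^*y_i$.

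Consider three principal torus bundles:
\[
\begin{array}{ll}
G\times G\to Y_1=G/T\times G/T, & (g,h)(c,b)=(gc,hb);\\
G\times G\to Y_2, & (g,h)(a,b)=(ga,a^{-1}hb);\\
G\times ET\times G\to Y_3=G/T\times X,\quad & (g,e,h)(c,a,b)=(gc,ea,a^{-1}hb).
\end{array}
\]
The algebra of the first is $\CC\otimes\CC$. Its two projections to $G\to G/T$ are adapted. So by Theorem 3.1 its equivalence $\Phi_1$ is $\Phi\otimes\Phi$ followed by the cross product.

The first two bundles map to the third by $j_1(g,h)=(g,1,h)$ and $j_2(g,h)=(g,g,h)$. On $Y_3$ use the characters $\eta$, $\zeta=\omega'-\eta$, $\omega''$, and the relations $r_j(\eta+\zeta,y')$ and $\hat r_j(\eta,\omega'',y'')$. Since $H^*(Y_3)\to H^*(Y_1)$ is onto, we can choose the $\lambda$'s of $y'$ and $y''$ on $Y_3$ to lift those on $Y_1$. On $Y_2$ use their images. Then $j_1$ and $j_2$ are adapted, with
\[
F_1:\ \eta\mapsto0,\ \zeta\mapsto\omega';\qquad F_2:\ \eta\mapsto\omega',\ \zeta\mapsto0.
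\]
Both maps send the relations to the relations. Both preserve the pairing (1.2), because $\lambda_z=z$ for each variable $z$ that is killed. Choose the $q$'s and $b$'s of $Y_3$ to lift those of $Y_1$, and use their images on $Y_2$. Then all three bundles have the algebra $\CC\otimes\CC$, and both maps $\bar F_\sharp$ are the identity. Since $j_1\simeq j_2$, Theorem 3.1 gives $\Phi_2\simeq\Phi_1$.

Now enlarge (4.1) by the variables $y_i$, with $\lambda_{y_i}$ pulled back by $\bar\mu$, and by the relations $y_i-g_i$. The presentation stays regular. Its algebra $\CC^{(2)}$ is obtained from $\CC\otimes\CC$ by adjoining the $y_i$ and elements $\tau_i$ with $d\tau_i=y_i-\bar g_i$, whose products are given by (1.2) and (1.3). Define $\pi:\CC^{(2)}\to\CC\otimes\CC$ by substituting $\bar g_i$ for $y_i$ and deleting the ordered monomials that contain some $\tau_i$. This is a chain map, and is left inverse to the inclusion. Write
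\[
r_j(\omega'',y)=\sum_kc'_{jk}\,r_k(\omega',y')+\sum_kc''_{jk}\,\hat r_k(\omega',\omega'',y'')+\sum_ic_{ji}\,(y_i-g_i),
\]
put $\varrho_j=\sum\bar c'_{jk}\rho'_k+\sum\bar c''_{jk}\rho''_k+\sum\bar c_{ji}\tau_i\in\CC^{(2)}$, and define
\[
\Delta\big(a(y)\,\rho_{j_1}\cdots\rho_{j_l}\big)=\pi\big(a(y)\,\varrho_{j_1}\cdots\varrho_{j_l}\big),\qquad j_1<\dots<j_l. \tag{4.3}
\]

The identity of $Y_2$ is adapted to the inclusion of (4.1) in the enlarged presentation. So the equivalence $\Phi^{(2)}:\CC^{(2)}\to C(G\times G)$ restricts to $\Phi_2$. It follows that the inclusion is an equivalence, with inverse $\pi$, and that $\Phi^{(2)}\simeq\Phi_2\pi$. The bundle map $\mu$ over $\bar\mu$ is adapted to the enlarged presentation as well, and $\Delta=\pi\bar F_\sharp$ for it. Thus $\mu^*\Phi\simeq\Phi_2\Delta\simeq\Phi_1\Delta$. This proves (1.5) and completes the proof of Theorem 1. $\square$

\head{4.3. Proof of Theorem 2.} Lemmas 2.1 and 2.2 give (1.6) and the formula for $\mu^*x_w$.

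The classes $x_w$ are integral, so $\delta_px_w=0$. The map $\alpha$ commutes with $\PP^k$ by its definition. By (2.2), the image of $\tilde\theta$ in $H^*(G/T;\Z)$ is $pz$, where $z=\sum_{l(w)=s}(\partial_w\tilde\theta/p)\sigma_w$. Choose integral cochains with $\tilde\theta=dv$ on $EG$ and $\tilde\theta=pz+du$ on $G/T$. Then $d(v-u)=p\chi^*z$, and (2.3) gives $\delta_p\alpha(\theta)=\chi^*z$.

By the Leray--Hirsch theorem, a class on $G/T$ has the form $\sigma a+b$, where $\sigma=\sigma_{s_i}$ and $a,b$ come from $G/G_i$. Its image under $\partial_i$ is $a$. Modulo $p$ we have $\partial_i(\sigma^p)=(\sigma-s_i\sigma)^{p-1}=\gamma_i^{p-1}$, so
\[
\partial_i\PP^k(\sigma a+b)=\partial_i(\sigma\PP^ka+\sigma^p\PP^{k-1}a)=\PP^ka+\gamma_i^{p-1}\PP^{k-1}a.
\]
By (2.2) a class of positive degree is determined by its images under the $\partial_i$. This proves (1.7). Statement (1.8) follows from graded commutativity and $Sq^{2s-1}=Sq^1Sq^{2s-2}$.

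To find $\mu^*\alpha(\theta)$, extend $G\subset EG$ to a map $c$ on the cone $CG$. Then $(t,g)\mapsto c(t)g$ is a map of pairs of principal $G$--bundles $(CG,G)\times G\to(EG,G)$, and it restricts to $\mu$ on $G\times G$. Dividing by $T$ gives
\[
\kappa:(CG,G)\times G/T\to(BT,G/T).
\]
Let $\delta$ be the coboundary of the pair $(CG,G)$. Over the base point of $G/T$, the class $\kappa^*\theta$ restricts to $\delta\alpha(\theta)$. Since $\kappa^*$ commutes with the $\partial_w$, (2.2) yields
\[
\kappa^*\theta=\sum_w\delta\alpha(\partial_w\theta)\otimes\sigma_w.
\]
Pulling back to $(CG,G)\times G$, we see that $\mu^*\alpha(\theta)-\sum_w\alpha(\partial_w\theta)\otimes x_w$ lies in the kernel of $\delta\otimes1$, which is $1\otimes H^*(G;\F_p)$. Restriction to $1\times G$ shows that it equals $1\otimes\alpha(\theta)$. This proves (1.9).

Finally, $\Phi$ is linear over $\Z[y]$ and unital, so it sends $y_i$ to $\chi^*y_i$. By Step 3 of \S3.3, the square formed by the cochains of $BT$, $G/T$, $EG$ and $G$ is equivalent to the square formed by $\Z[\omega]$, $K$, $\Z$ and $\CC$. In the latter we can evaluate (2.3) modulo $p$ with $u=\sum c_j\rho_j$ and $v=0$. This proves (1.10). $\square$

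\head{4.4. Applications.} In the setting of \cite{GM}, Theorem 3 gives a closed solution of the multiplicative extension problem.

\head{Corollary 4.1.} \textsl{In Theorem 3 let $G$ be compact with $H^*(BG;\kk)=\kk[c_1,\dots,c_n]$. Let $c_j(u)$ be the restriction of $c_j$ to $BL$, and choose polynomials $w_j$ with $Sq^{\deg c_j-2}c_j\equiv w_j(c)$ modulo $2$. Then $H^*(G/L;R)$ is the cohomology algebra of the Clifford algebra over $R[u]$ with
\[
d\rho_j=c_j(u),\qquad \rho_j\rho_k+\rho_k\rho_j=(c_j(u)\mid c_k(u))\quad(j<k),
\]
\[
\rho_j^2=\tfrac12\big[(c_j(u)\mid c_j(u))-w_j(c(u))\big],
\]
where the division by $2$ is carried out in $\kk[u]$.}

\head{Proof.} By Borel \cite{B}, $H^*(G/T;\kk)=\kk[\omega]/\langle c_j(\omega)\rangle$ is a regular presentation. By the proof of Lemma 2.4, we may apply Theorem 3.1 with the relations $\hat r_j=c_j(u)-c_j(\omega)$. Modulo these, $(\hat r_j\mid\hat r_j)$ equals
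\[
\big[(c_j(u)\mid c_j(u))-w_j(c(u))\big]+\big[(c_j(\omega)\mid c_j(\omega))+w_j(c(\omega))\big].
\]
Both brackets are divisible by $2$, by \S3.1 applied to $BL$ and $BT$. The second vanishes at $\omega=0$. $\square$

\head{Example 4.2.} i) For $PU(n)=U(n)/U(1)$ we have $c_k(u)=\binom nku^k$, and the Wu formula gives $w_k=\sum_{0\le t<k}c_tc_{2k-1-t}$. The constant $\bar b_{jk}$ is a multiple of $c_j(u)$, so it may be replaced by $0$. Hence, for all $n$ and $R$, the ring $H^*(PU(n);R)$ is computed by anticommuting generators $\rho_1,\dots,\rho_n$ over $R[u]$ with
\[
d\rho_k=\binom nku^k,\qquad\rho_k^2=\frac14\left[2k^2\binom nk^2-\binom{2n}{2k-1}\right]u^{2k-1}.
\]
In particular $\rho_1^2=\binom n2u$. This recovers the non--zero square in $H^*(PU(n);\F_2)$ for $n\equiv2$ modulo $4$ \cite{BB}.

ii) For $G_2$ there is one generator $y$, of degree $6$, and the relations are $r_1=3\omega_1^2-3\omega_1\omega_2+\omega_2^2$, $r_2=2y-\omega_1^3$ and $r_3=y^2$ \cite{DZ4}. The ring $\Z[y]/\langle2y,y^2\rangle$ vanishes above degree $6$, so only $\bar q_1$ matters. From
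\[
(r_1\mid r_1)=9\omega_1(2\omega_1-\omega_2)^2+\omega_2(2\omega_2-3\omega_1)^2\equiv\omega_1r_1+\omega_1^3\pmod{2\Z[\omega]}
\]
we get $\bar q_1=y$. So $\CC$ has anticommuting generators of degrees $3,5,11$ with
\[
d\rho_1=0,\quad d\rho_2=2y,\quad d\rho_3=y^2,\quad\rho_1^2=y,\quad\rho_2^2=\rho_3^2=0.
\]
Its cohomology agrees with the ring $H^*(G_2;\Z)$ given in \cite{DZ2}. $\square$

\head{Remark 4.3.} Two natural strengthenings of Corollary 1.1 are false.

First, every element of odd degree in $E_3(G;\Z)$ has square zero, while $\rho_1^2\ne0$ in $H^6(G_2;\Z)$. So the algebra isomorphism fails over $\Z$, and a correction such as (1.3) is needed.

Second, even if $2$ is invertible, the Koszul algebra need not be equivalent to $C^*(G;R)$ as a differential graded algebra. Let $a$ generate $H^3(F_4;\F_3)$. By Kraines \cite{Kr} the Massey product $\langle a,a,a\rangle$ contains $-\delta_3\PP^1a$. This class is non--zero, and there is no indeterminacy because $H^5(F_4;\F_3)=0$ \cite[Theorem 1]{DZ1}. In a commutative differential graded algebra over $\F_3$, such a Massey product always contains $0$. $\square$

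\section{Proof of Lemma 3.2}

In \S5.1 we classify the weak maps in one variable. In \S5.2 we compute their effect on the rational product.

\head{5.1. Proof of i).} Put $C=C(Y)$. The algebra $\kk[z]$ is free as an $E_1$--algebra. So the components of the space of $E_1$--maps $\phi:\kk[z]\to C$ correspond to the classes $a\in A^d$. Fix $\phi$, and denote a representing cocycle by $a$ also.

The algebra $\kk[z]\otimes\kk[z]=\kk[z',z'']$ has the cofibrant model $\kk\langle z',z'',e\rangle$ with $de=z'z''-z''z'$. Let $Z$ be the space of cocycles of degree $2d$ in $C$, so that $\pi_iZ=A^{2d-i}$. An $E_1$--map $\kk[z',z'']\to C$ that equals $\phi$ on both variables is then the same thing as a loop in $Z$ at $a^2$.

The map $\phi\mu$ is the constant loop. The map $\mu_C(\phi\otimes\phi)$ is the loop $\ell$ obtained by evaluating the commutativity homotopy of $C$ on $a\otimes a$. In other words, $\ell$ is the restriction to $\mathbb{RP}^1$ of the total square $\mathbb{RP}^\infty\to Z$ of $a$. So a homotopy $h$ that makes $\phi$ a weak map is a null--homotopy of $\ell$. Such null--homotopies exist because $\pi_1Z=0$, and their classes form a torsor under $\pi_2Z=A^{2d-2}$.

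The total square and $h$ together give a map $\mathbb{RP}^2/\mathbb{RP}^1=S^2\to Z$. Let $\lambda(h)\in A^{2d-2}$ be its class. On cochains, $h$ is a solution $w$ of $dw=a\cup_1a$, and $\lambda(h)$ is, up to sign, the class of the cocycle $2w\pm a\cup_2a$. Hence
\[
\lambda(h)\equiv Sq^{d-2}a\pmod 2,\qquad\lambda(h+c)=\lambda(h)\pm2c\quad\text{for }c\in\pi_2Z. \tag{5.1}
\]
The last sign depends on the orientation of $S^2$, which we fix below. Since $A$ is torsion free, (5.1) shows that $h\mapsto\lambda(h)$ is a bijection onto the set of lifts of $Sq^{d-2}a$. The construction is natural for $E_\infty$--maps, and it applies equally to $C\otimes\Q$. $\square$

\head{5.2. Proof of ii).} From now on $P$, $A$ and $C$ denote the rationalizations. Let $N=P\otimes\Lambda(\rho_j)$, with $d\rho_j=r_j$, be the commutative Koszul algebra, and let $\nu:N\to A$ be its augmentation. Over $\Q$, the algebra $P$ is a free $E_\infty$--algebra, and $N$ arises from it by freely killing the $r_j$. So there is an $E_\infty$--map $N\to C$, and it is an equivalence by regularity. We may therefore replace $C$ by the commutative algebra $A$, and $\phi$ by the projection $P\to A$.

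In $A$ the total square is constant. The homotopy $h_z$ of a variable $z$ is thus a loop at the ring map $\Q[z',z'']\to A$. By (5.1) it is the element $\pm\frac12\lambda_z$ of $\pi_2Z$.

Assume first that there are finitely many variables. The homotopy $h$ is a loop at the ring map $g:P\otimes P\to A$, so it induces an automorphism $\Gamma$ of $A$ in the derived category of $P\otimes P$. By b) of \S3.2, the product $m$ is the ordinary product of $A$ followed by $\Gamma$. Since $h$ is the product of the loops $h_z$, the automorphism $\Gamma$ is the composite of the automorphisms $\Gamma_z$ that they induce.

To find $\Gamma_z$, note that $\Q\langle z',z'',e\rangle$ is the cobar construction of the exterior coalgebra $\Lambda(\xi',\xi'')$. As a homotopy of twisting cochains \cite[\S1]{Mu}, the loop $h_z$ is the map $\Lambda(\xi',\xi'')\to A$ given by
\[
1\mapsto1,\qquad\xi',\xi''\mapsto0,\qquad\xi'\xi''\mapsto\pm\tfrac12\lambda_z.
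\]
It acts by cap product on the Koszul resolution $\Q[z',z'']\otimes\Lambda(\xi',\xi'')\otimes A$ of $A$, on which the other variables act through the factor $A$. Thus
\[
\Gamma_z=1\pm\tfrac12\lambda_zD'_zD''_z,
\]
where $D'_z$ and $D''_z$ are the classes of the contractions $\partial/\partial\xi'$ and $\partial/\partial\xi''$. As an element of $\operatorname{Ext}^1_{P\otimes P}(A,A)$, the class $D'_z$ is, up to sign, that of the extension $A[t]/\langle t^2\rangle$ on which $f\in P\otimes P$ acts by $g(f)+t\,g(\partial f/\partial z')$. The same holds for $D''_z$ with $z''$.

Introduce the odd $P$--linear derivations
\[
\iota_z=\sum_j\frac{\partial r_j}{\partial z}\,\frac{\partial}{\partial\rho_j}
\]
of $N$. Let $\psi:N\otimes N\to A$ be $P\otimes P$--linear, and lift it to $A[t]/\langle t^2\rangle$ by keeping its values on the monomials in the $\rho_j$. The element $r_j\otimes1$ acts on this module as $t\,\partial r_j/\partial z$, and $1\otimes r_j$ acts as zero. So the coboundary of the lift is $\pm t\,\psi\circ(\iota_z\otimes1)$. This means that $D'_z\psi=\pm\psi\circ(\iota_z\otimes1)$, and likewise $D''_z\psi=\pm\psi\circ(1\otimes\iota_z)$.

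Apply this to the composite $\psi$ of the exterior product $\wedge$ of $N$ with $\nu$. We find that $m(\nu\otimes\nu)$ is homotopic to the map $u\otimes v\mapsto\nu(u*v)$, where
\[
u*v=\wedge\circ\prod_z\big(1-\tfrac12\lambda_z\,\iota_z\otimes\iota_z\big)(u\otimes v). \tag{5.2}
\]
The signs met on the way are universal, and we orient $S^2$ in \S5.1 so that (5.2) holds as written. The other orientation would replace $\lambda(h)$ by $-\lambda(h)$, which does not affect i).

Formula (5.2) also holds with infinitely many variables. By (3.2) it suffices to check it on the subcomplexes belonging to finite sets of relations. Such a set involves only finitely many variables, and the argument above applies to the restriction of the weak map to these.

It remains to identify $(N,*)$. The $\iota_z$ anticommute with each other and with $d$, and they have square zero. So $*$ is a chain map. It is associative: because the $\iota_z$ are derivations, both triple products equal
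\[
\wedge\circ\exp\Big(-\tfrac12\sum_z\lambda_z(\iota_z\otimes\iota_z\otimes1+\iota_z\otimes1\otimes\iota_z+1\otimes\iota_z\otimes\iota_z)\Big).
\]
By the Koszul sign rule, $\rho_j*\rho_k=\rho_j\wedge\rho_k+\frac12(r_j\mid r_k)$. So the $\rho_j$ satisfy the defining relations of $K^0$. Their ordered $*$--monomials differ from the exterior monomials by shorter terms, and hence form a basis of $N$ over $P$. Thus $(N,*)\cong K^0$, and $\nu$ is the required equivalence. $\square$

\begin{thebibliography}{DZ4}
\bibitem[B]{B} A. Borel, Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts, Ann. of Math. 57 (1953), 115--207.
\bibitem[BB]{BB} P. Baum and W. Browder, The cohomology of quotients of classical groups, Topology 3 (1965), 305--336.
\bibitem[Du1]{Du1} H. Duan, Schubert calculus and cohomology of Lie groups. Part II. Compact Lie groups, arXiv:1502.00410.
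\bibitem[Du2]{Du2} H. Duan, The cohomology of projective unitary groups, arXiv:1710.09222.
\bibitem[Du3]{Du3} H. Duan, Schubert calculus in Lie groups, arXiv:2307.13904.
\bibitem[DZ1]{DZ1} H. Duan and X. Zhao, Schubert calculus and the Hopf algebra structures of exceptional Lie groups, arXiv:0903.4501.
\bibitem[DZ2]{DZ2} H. Duan and X. Zhao, Schubert calculus and cohomology of Lie groups. Part I. 1--connected Lie groups, arXiv:0711.2541.
\bibitem[DZ3]{DZ3} H. Duan and X. Zhao, A unified formula for Steenrod operations in flag manifolds, arXiv:math/0306250.
\bibitem[DZ4]{DZ4} H. Duan and X. Zhao, Schubert presentation of the cohomology ring of flag manifolds $G/T$, LMS J. Comput. Math. 18 (2015).
\bibitem[F1]{F1} M. Franz, The cohomology rings of homogeneous spaces, arXiv:1907.04777.
\bibitem[F2]{F2} M. Franz, The cohomology rings of smooth toric varieties and quotients of moment--angle complexes, arXiv:1907.04791.
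\bibitem[GM]{GM} V. K. A. M. Gugenheim and J. P. May, On the theory and applications of differential torsion products, Mem. Amer. Math. Soc. 142 (1974).
\bibitem[IKT]{IKT} K. Ishitoya, A. Kono and H. Toda, Hopf algebra structure of mod 2 cohomology of simple Lie groups, Publ. RIMS 12 (1976), 141--167.
\bibitem[JW]{JW} A. Jeanneret and S. W\"uthrich, Quadratic forms classify products on quotient ring spectra, Algebr. Geom. Topol. 12 (2012).
\bibitem[K1]{K1} V. G. Kac, Torsion in cohomology of compact Lie groups and Chow rings of reductive algebraic groups, Invent. Math. 80 (1985), 69--79.
\bibitem[K2]{K2} V. G. Kac, Constructing groups associated to infinite--dimensional Lie algebras, in: Infinite--dimensional groups with applications, Springer, 1985.
\bibitem[Ki]{Ki} N. Kitchloo, On the topology of Kac--Moody groups, arXiv:0810.0851.
\bibitem[Kr]{Kr} D. Kraines, Massey higher products, Trans. Amer. Math. Soc. 124 (1966), 431--449.
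\bibitem[Ku]{Ku} S. Kumar, Kac--Moody groups, their flag varieties and representation theory, Birkh\"auser, 2002.
\bibitem[Lu]{Lu} J. Lurie, Higher Algebra, 2017.
\bibitem[MM]{MM} J. Milnor and J. Moore, On the structure of Hopf algebras, Ann. of Math. 81 (1965), 211--264.
\bibitem[Mu]{Mu} H. J. Munkholm, The Eilenberg--Moore spectral sequence and strongly homotopy multiplicative maps, J. Pure Appl. Algebra 5 (1974), 1--50.
\bibitem[NS]{NS} F. Neumann and M. Szymik, Preludes to the Eilenberg--Moore and the Leray--Serre spectral sequences, arXiv:2106.10209.
\bibitem[P]{P} H. Pittie, The integral homology and cohomology rings of $SO(n)$ and $Spin(n)$, J. Pure Appl. Algebra 73 (1991), 105--153.
\bibitem[St]{St} N. P. Strickland, Products on $MU$--modules, Trans. Amer. Math. Soc. 351 (1999), 2569--2606.
\bibitem[V]{V} W. V. Vasconcelos, Ideals generated by $R$--sequences, J. Algebra 6 (1967), 309--316.
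\end{thebibliography}

\end{document}
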